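\documentclass[12pt,a4paper,oneside]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ocal}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the relation between Phase Response Curves and
invariant curves of the stroboscopic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

The Phase Response Curve (PRC) records how much a stimulus advances or delays
an oscillator. P\'erez-Cervera, M-Seara and Huguet proved that, when the
stimulus is repeated after a resting time, the stroboscopic map has an invariant
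curve whose internal dynamics gives the PRC up to an error that decays
exponentially with the resting time. In this paper we give an elementary proof
of their theorem, in every dimension. We show directly that the attractor of the
map meets each isochron exactly once: at most once by an inequality for pairs of
points, and at least once because a circle map of nonzero degree is onto. One
lemma covers both weak and strong stimuli. The proof uses no linearizing
coordinates, invariant splitting or fixed point theorem, and no invariant
manifold theorem is applied to the perturbed map.

\section{Introduction}

Many biological rhythms are modelled by attracting limit cycles. Each point in
the basin of such a cycle has an asymptotic phase, whose level sets are the
isochrons \cite{Guckenheimer,Winfree}. A transient stimulus moves the state from
one isochron to another, and the phase response curve (PRC) gives the resulting
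shift as a function of the phase at which the stimulus arrives \cite{ET}.

P\'erez-Cervera, M-Seara and Huguet \cite{PSH} proposed to compute the PRC by
repeating a stimulus of amplitude $A$ after a resting time $T_{rel}$. Their main
theorem says that the resulting stroboscopic map has an invariant curve, and
that the dynamics on it determines the PRC with error
$\ocal(Ae^{-\lambda T_{rel}})$, where $\lambda$ is the rate of attraction of the
cycle. Their proof is written in the plane, with indications for higher
dimensions. It passes to phase-amplitude variables that linearize the
unperturbed flow \cite{GH}, and then applies Fenichel's theorem \cite{Fenichel}
for $A$ small, and the theorems of Bates, Lu and Zeng \cite{BLZ} or of Nipp and
Stoffer \cite{NS} for $A=\ocal(1)$. Invariant circles of this kind also appear
in the theory of kicked oscillators \cite{LY,WY} and in the annulus principle of
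Afraimovich and Shilnikov (see \cite[Chapter 4]{SSTC}).

The general theorems have themselves been simplified. Berger and Bounemoura
\cite{BB} obtain the invariant manifold by applying Schauder's theorem to the
graph transform. Another approach, which goes back to Conley and McGehee
\cite{McGehee}, combines invariant cones with a topological argument
\cite{CZ,Yang}. Its topological half alone gives an invariant set that projects
onto the base \cite{CK} (see also \cite{Floer}). R.~A.~Smith \cite{Smith}
expressed the cone conditions as the decay of a single indefinite function of two
orbits (see \cite{Anikushin} for a general theory).

In this paper we give a short, self-contained proof of the theorem in
\cite{PSH}. The strategy is that of Conley and McGehee, and the key inequality
is of Smith's type. What we add is a way to obtain that inequality without
coordinates or estimates on blocks of the derivative. We describe a point by its
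phase and by its displacement from the point of the cycle with the same phase.
The hypothesis on the PRC says precisely that the pair
\[
(\text{phase after the stimulus},\ \text{displacement before the stimulus})
\]
embeds a neighbourhood of the cycle, and the inequality follows from this in one
line.

Section~\ref{sec:formalism} fixes the setting and proves the one estimate that
we need on the unperturbed flow. Section~\ref{sec:main} states and proves the
main result, Theorem~\ref{thm:main}. Section~\ref{sec:regularity} is a
complement on the differentiability of the curve, and
Section~\ref{sec:discussion} compares the proof with the earlier ones.

\section{Mathematical Formalism}\label{sec:formalism}

We keep the setting of \cite[Section 2]{PSH}. The system is
\begin{equation}\label{eq:system}
\dot x=X(x)+Ap(t;A),\qquad x\in\R^n,
\end{equation}
where $X$ is smooth, $|p|\le1$, and $p$ vanishes for $t\notin[0,T_{pert}]$. The
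flow $\phi_t$ of $X$ has a hyperbolic attracting limit cycle $\Gamma_0$, with
period $T$, basin $\M$ and largest nontrivial Lyapunov exponent $-\lambda<0$. We
put $\T=\R/\mathbb{Z}$, write $|\theta-\theta'|$ for the distance in $\T$, and
parameterize $\Gamma_0$ by $K_0:\T\to\R^n$ so that
$\phi_t(K_0(\theta))=K_0(\theta+t/T)$.

The asymptotic phase is the smooth map $\Theta:\M\to\T$ (see
\cite{Guckenheimer,HPS}) that satisfies
\[
\Theta\circ K_0=\id,\qquad \Theta\circ\phi_t=\Theta+t/T .
\]
In place of an amplitude variable we use the displacement
\[
R(x):=x-K_0(\Theta(x))\in\R^n,
\]
which vanishes exactly on $\Gamma_0$. The standing estimate
\cite[equation (4)]{PSH} then reads
\begin{equation}\label{eq:decay}
|R(\phi_t(x))|=|\phi_t(x)-\phi_t(K_0(\Theta(x)))|\le Ce^{-\lambda t},
\qquad t\ge0,
\end{equation}
uniformly on compact subsets of $\M$.

\begin{remark}
We take \eqref{eq:decay} as part of the setting, as in \cite{PSH}. It holds
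whenever the Floquet multipliers of modulus $e^{-\lambda T}$ are semisimple, in
particular for $n=2$. Otherwise it holds with any smaller positive number in
place of $\lambda$, and so does everything below.
\end{remark}

Let $F_{pert}$ be the map that advances the solutions of \eqref{eq:system} from
time $0$ to time $T_{pert}$. Whenever $F_{pert}(K_0(\theta))\in\M$, the PRC is
\begin{equation}\label{eq:prc}
PRC(\theta,A)=\Theta\big(F_{pert}(K_0(\theta))\big)-\theta-T_{pert}/T .
\end{equation}

We will use the following Lipschitz version of \eqref{eq:decay}. It is a routine
variation of constants estimate, which we include for completeness.

\begin{lemma}\label{lem:flow}
For every compact set $V\subset\M$ there is a constant $C$ such that
\[
|R(\phi_t(x))-R(\phi_t(y))|\le Ce^{-\lambda t}|x-y|,\qquad x,y\in V,\ t\ge0 .
\]
\end{lemma}

\begin{proof}
Pairs with $|x-y|$ bounded below are covered by \eqref{eq:decay}, so it is
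enough to show that $D(R\circ\phi_t)(x)=\ocal(e^{-\lambda t})$ locally uniformly
in $x$. This derivative sends the vector $X(x)$ to
$X(\phi_t(x))-X(\phi_t(K_0(\Theta(x))))$, which is $\ocal(e^{-\lambda t})$ by
\eqref{eq:decay}. On the complementary space $\ker D\Theta(x)$, tangent to the
isochron, it equals $D\phi_t(x)$. The flow permutes the isochrons, and in a
locally bounded time it brings $x$ into any given neighbourhood of $K_0(0)$ in
$\Theta^{-1}(0)$. Let $G$ be the restriction of $\phi_T$ to this isochron, in a
chart centred at $K_0(0)$, and let $\mu=e^{-\lambda T}$. It remains to see that
$DG^k=\ocal(\mu^k)$ near $0$.

The matrix $B=DG(0)$ has spectral radius at most $\mu$. Choose
$\nu\in(\mu,\sqrt\mu)$ and a norm in which $\|DG\|\le\nu$ on a ball around $0$,
and put $m_k=\max_{0\le j\le k}\mu^{-j}\|B^j\|$. In the telescoping sum
\[
DG^k(z)-B^k=\sum_{j=0}^{k-1}B^{k-1-j}\big(DG(G^j(z))-B\big)DG^j(z)
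\]
the $j$-th term is $\ocal(m_k\mu^{k-j}\nu^{2j}|z|)$. Since $\nu^2<\mu$, on that
ball we get
\begin{equation}\label{eq:telescope}
\|DG^k(z)-B^k\|\le c\,m_k\mu^k|z| .
\end{equation}
Integrate along the radii of a smaller ball $|z|\le\rho$ with $c\rho\le1/2$. As
$|G^k(z)|\le C\mu^k$ by \eqref{eq:decay}, this gives $m_k\le C/\rho+m_k/2$.
Hence $m_k$ is bounded, and \eqref{eq:telescope} yields $DG^k=\ocal(\mu^k)$.
\end{proof}

\section{The stroboscopic map and the PRC. Theoretical results}\label{sec:main}

Let $T'=T_{pert}+T_{rel}$ with $T_{rel}\ge0$, and repeat the stimulus in
\eqref{eq:system} with period $T'$. We write $\psi_{A,t}$ for the map that
advances the solutions of this periodic system from time $0$ to time $t$. The
stroboscopic map is
\[
F_A=\psi_{A,T'}=\phi_{T_{rel}}\circ F_{pert}.
\]
For $A=0$ we have $F_0\circ K_0=K_0\circ f_0$, where $f_0(\theta)=\theta+T'/T$.

\begin{theorem}[{\cite[Theorem 3.2]{PSH}}]\label{thm:main}
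Let $A>0$. Suppose either that $A$ is small, or that $A=\ocal(1)$ is fixed and
\begin{itemize}
\item[\textbf{H1}] $F_{pert}(\Gamma_0)\subset\M$,
\item[\textbf{H2}] $\theta\mapsto\theta+PRC(\theta,A)$ is a diffeomorphism of $\T$,
\item[\textbf{H3}] $T_{rel}$ is large enough.
\end{itemize}
Then $F_A$ has an invariant curve $\Gamma_A$, parameterized by a Lipschitz
embedding $K_A:\T\to\R^n$, and there is a homeomorphism $f_A$ of $\T$ such that
\begin{align}
F_A(K_A(\theta))&=K_A(f_A(\theta)),\label{eq:invariance}\\
K_A(\theta)&=K_0(\theta)+\ocal(Ae^{-\lambda T_{rel}}),\label{eq:close}\\
PRC(\theta,A)&=f_A(\theta)-f_0(\theta)+\ocal(Ae^{-\lambda T_{rel}}).\label{eq:result}
\end{align}
The implied constants are independent of $\theta$ and $T_{rel}$. For $A$ small
they are also independent of $A$, and one threshold for $A$ serves for all
$T_{rel}\ge0$.
\end{theorem}

In \cite{PSH}, \textbf{H2} is worded as monotonicity. We have written out the
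meaning it has there: Section 3.1.2 of that paper takes it to give a
diffeomorphism, and Section 4.1 counts a critical point as a violation of it
(see also Remark~\ref{rem:H2} below). The statement in \cite{PSH} specifies no
regularity for the curve. We show in Section~\ref{sec:regularity} that it can be
taken $C^r$ for any given $r$.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{A kick followed by a long relaxation}

Both cases will follow from the next lemma.

\begin{lemma}\label{lem:main}
Let $W\subset\M$ be a compact neighbourhood of $\Gamma_0$, and let
$P_*:W\to\M$ be a smooth map such that $g=\Theta\circ P_*\circ K_0$ is a
diffeomorphism of $\T$. There are a compact neighbourhood $U\subset W$ of
$\Gamma_0$ and constants $\delta,\tau_0,C>0$ with the following property. If $P$
is smooth, $\|P-P_*\|_{C^1(W)}\le\delta$ and $\tau\ge\tau_0$, then
$F=\phi_\tau\circ P$ maps $U$ into itself, and
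\[
\Gamma=\bigcap_{k\ge0}F^k(U)
\]
meets each isochron $\Theta^{-1}(\theta)$ in exactly one point $K(\theta)$.
Moreover, $F(\Gamma)=\Gamma$, the map $K$ is Lipschitz, and
\begin{equation}\label{eq:size}
|K-K_0|\le Ce^{-\lambda\tau}\max_U|P-\id| .
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the closed $\delta$-neighbourhood of $\Gamma_0$. For small $\delta$
it lies in the interior of $W$, the maps $P$ are uniformly Lipschitz on $U$ with
values in a fixed compact subset of $\M$, and
\begin{equation}\label{eq:homotopy}
|\Theta\circ P-g\circ\Theta|<1/2\quad\text{on }U .
\end{equation}
For $x,y\in U$ put
\[
a=|\Theta(x)-\Theta(y)|,\qquad b=|R(x)-R(y)|,
\]
and let $a',b'$ be the same quantities for $F(x),F(y)$. Since
$x=K_0(\Theta(x))+R(x)$, the sum $a+b$ is comparable to $|x-y|$, with constants
that depend only on $W$. Note that $a'=|\Theta(P(x))-\Theta(P(y))|$ does not
depend on $\tau$.

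\medskip
\noindent\emph{At most one point on each isochron.} If $\delta$ and
$\ell\in(0,1)$ are small enough, then
\begin{equation}\label{eq:lower}
a'+b\ge2\ell(a+b)
\end{equation}
for all $P$, $x$ and $y$. Otherwise there are maps $P_k\to P_*$ in $C^1$ and
points $x_k\ne y_k$, converging to points $x,y\in\Gamma_0$, for which
$(a'+b)/|x_k-y_k|\to0$. Then $g(\Theta(x))=g(\Theta(y))$, so $x=y$. A limit
point $v$ of the unit vectors $(x_k-y_k)/|x_k-y_k|$ satisfies $DR(x)v=0$ and
$D(\Theta\circ P_*)(x)v=0$. The first equation says that $v$ is tangent to
$\Gamma_0$, and then the second contradicts $g'\ne0$.

Fix such $\delta$ and $\ell$. For $\tau_0$ large, \eqref{eq:decay} gives
$F(U)\subset U$, and Lemma~\ref{lem:flow} gives $b'\le\ell^2(a+b)$. Together
with \eqref{eq:lower}, this yields
\begin{equation}\label{eq:key}
b'-\ell a'\ \le\ \ell b-\ell^2(a+b)\ \le\ \ell\,(b-\ell a).
\end{equation}
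Hence $b-\ell a\le2\ell^k\max_U|R|$ for any two points of $F^k(U)$, and so
\begin{equation}\label{eq:cone}
b\le\ell a\quad\text{for any two points of }\Gamma .
\end{equation}
In particular, two points of $\Gamma$ with the same phase coincide.

\medskip
\noindent\emph{At least one point on each isochron.} By \eqref{eq:homotopy}, the
map $\Theta\circ F=\Theta\circ P+\tau/T$ is homotopic on $U$ to $g\circ\Theta$.
By induction, the circle map $\Theta\circ F^k\circ K_0$ is homotopic to $g^k$, so
it has degree $\pm1$ and is onto. Thus the nested compact sets
$F^k(U)\cap\Theta^{-1}(\theta)$ are nonempty, and so is their intersection. This
defines $K$, which is Lipschitz by \eqref{eq:cone}. Also $F(\Gamma)=\Gamma$,
because a continuous map commutes with nested intersections of compact sets.

\medskip
\noindent\emph{Distance to $\Gamma_0$.} For $x\in\Gamma$, apply
Lemma~\ref{lem:flow} to the points $P(x)$ and $K_0(\Theta(x))$:
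\[
|R(F(x))|\le Ce^{-\lambda\tau}\big(|P(x)-x|+|R(x)|\big).
\]
Enlarge $\tau_0$ so that $Ce^{-\lambda\tau_0}\le1/2$, and take the maximum over
$\Gamma=F(\Gamma)$. Since $K-K_0=R\circ K$, we obtain \eqref{eq:size}.
\end{proof}

\subsubsection{The case $A$ small}

Take $U,\delta,\tau_0$ from Lemma~\ref{lem:main} with $P_*=\id$ and any $W$. Let
$N\ge1$ be the least integer with $NT'\ge\tau_0$. The $N$-th stimulus ends at
time $s=(N-1)T'+T_{pert}\le\tau_0+T_{pert}$, and
\[
F_A^N=\phi_{NT'}\circ P,\qquad P=\phi_{-s}\circ\psi_{A,s}.
\]
As $s$ is bounded, Gronwall's inequality shows that, for small $A$, the map $P$
is defined on $W$ and $\|P-\id\|_{C^1(W)}=\ocal(A)$, uniformly in $T_{rel}$.
Lemma~\ref{lem:main} with $\tau=NT'\ge T_{rel}$ gives a curve $\Gamma_A=K_A(\T)$
that is invariant under $F_A^N$ and satisfies \eqref{eq:close}.

If $N>1$ we must still check invariance under $F_A$. In that case $T'<\tau_0$,
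so $F_A(\Gamma_A)$ is $\ocal(A)$-close to $\Gamma_0$, and it lies in $U$ for
small $A$. This set is mapped onto itself by $F_A^N$, so it is contained in
$\bigcap_kF_A^{kN}(U)=\Gamma_A$. Therefore
$\Gamma_A=F_A^N(\Gamma_A)\subset F_A(\Gamma_A)\subset\Gamma_A$.

\subsubsection{The case $A=\ocal(1)$}

By \textbf{H1}, $F_{pert}$ maps a compact neighbourhood $W\subset\M$ of
$\Gamma_0$ into $\M$. By \textbf{H2} and \eqref{eq:prc},
$\Theta\circ F_{pert}\circ K_0$ is a diffeomorphism. By \textbf{H3} we may apply
Lemma~\ref{lem:main} with $P=P_*=F_{pert}$ and $\tau=T_{rel}$. It gives a curve
$\Gamma_A=K_A(\T)$ with $F_A(\Gamma_A)=\Gamma_A$. Since $A>0$ is fixed,
\eqref{eq:size} is \eqref{eq:close}.

\bigskip
\noindent\textbf{End of the proof of Theorem~\ref{thm:main}}\\
In both cases $K_A$ is the inverse of $\Theta|_{\Gamma_A}$, and the injective map
$F_A$ sends $\Gamma_A$ onto itself. So $f_A=\Theta\circ F_A\circ K_A$ is a
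homeomorphism and satisfies \eqref{eq:invariance}. From
$\Theta\circ F_A=\Theta\circ F_{pert}+T_{rel}/T$ and \eqref{eq:prc} we get
\[
f_A(\theta)-f_0(\theta)-PRC(\theta,A)
=\Theta\big(F_{pert}(K_A(\theta))\big)-\Theta\big(F_{pert}(K_0(\theta))\big).
\]
The map $\Theta\circ F_{pert}$ does not depend on $T_{rel}$ and is Lipschitz on
$U$, uniformly for small $A$. Thus \eqref{eq:result} follows from
\eqref{eq:close}.\qed

\section{Regularity of the invariant curve}\label{sec:regularity}

The proof of Theorem~\ref{thm:main} is complete. Since the algorithms in
\cite{PSH} differentiate $K_A$ and $f_A$, we add that both are $C^r$, for any
given $r$, if the thresholds for $A$ or $T_{rel}$ are allowed to depend on $r$.
This follows from the next lemma, which uses the classical device of bounding the
derivatives of the iterates (see \cite{Fenichel,Lanford}).

\begin{lemma}\label{lem:smooth}
Let $r\ge1$ be an integer. If $\tau_0$ is chosen large enough in
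Lemma~\ref{lem:main}, then $K$ is a $C^r$ embedding.
\end{lemma}

\begin{proof}
We have $b=0$ on $\Gamma_0$. So any two points of $F^k(\Gamma_0)$ satisfy
$b\le\ell a$ by \eqref{eq:key}, and then $a'\ge\ell a$ by \eqref{eq:lower}. By
induction, $F^k(\Gamma_0)$ is parameterized by its phase as $K_0+S_k$, with $S_k$
smooth and $|S_k'|\le\ell$, the map $h_k=\Theta\circ F\circ(K_0+S_k)$ is a
diffeomorphism with $|h_k'|\ge\ell$, and
\[
S_{k+1}\circ h_k=R\circ F\circ(K_0+S_k).
\]
On $U$ we have $D(R\circ F)=\ocal(e^{-\lambda\tau})$ and
$D(\Theta\circ F)=\ocal(1)$. Differentiating once gives
$S_{k+1}'=\ocal(e^{-\lambda\tau})$. Differentiating $j\ge2$ times gives
\[
(h_k')^j\,S_{k+1}^{(j)}\circ h_k
=\big[D(R\circ F)-(S_{k+1}'\circ h_k)\,D(\Theta\circ F)\big]S_k^{(j)}+E_{j,k},
\]
where $E_{j,k}$ involves $S_k$ and $S_{k+1}$ only through derivatives of order
less than $j$, and is bounded uniformly in $k$ if they are. The bracket is
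$\ocal(e^{-\lambda\tau})$, so its norm is at most $\ell^{r+1}/2$ for large
$\tau_0$. By induction on $j=2,\dots,r+1$ we obtain
$\|S_{k+1}^{(j)}\|_\infty\le\frac12\|S_k^{(j)}\|_\infty+C_j$, and hence the
sequence $S_k$ is bounded in $C^{r+1}$.

The point $K_0(\theta)+S_k(\theta)$ lies in $F^k(U)\cap\Theta^{-1}(\theta)$, so
it converges to $K(\theta)$. By the Arzel\`a--Ascoli theorem $K$ is $C^r$. It is
an embedding because $\Theta\circ K=\id$.
\end{proof}

\begin{remark}\label{rem:H2}
If $\Gamma_A$ is to be a differentiable manifold, \textbf{H2} cannot allow
critical points. Let $n=2$ and $\varepsilon=e^{-\lambda T_{rel}}$. In the
phase-amplitude variables $(\theta,\sigma)$ of \cite{GH,PSH}, write
$F_{pert}=(u,w)$, so that $F_A=(u+T_{rel}/T,\varepsilon w)$. Suppose that
$\partial_\theta u(\theta_*,0)=0$. The equation
$\sigma=\varepsilon w(\theta_*,\sigma)$ has a solution
$\sigma_*=\ocal(\varepsilon)$, continuous in $T_{rel}$. By the intermediate
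value theorem, $(\theta_*,\sigma_*)$ is a fixed point for some arbitrarily large
values of $T_{rel}$. There $DF_A$ has trace $\ocal(\varepsilon)$ and determinant
at least $c\varepsilon$ with $c>0$, so it has no real eigenvector. For $L$ large,
$F_A$ contracts the norm $|\theta|+L|\sigma|$ on a neighbourhood of
$(\theta_*,0)$ that is independent of $T_{rel}$. An invariant curve satisfying
\eqref{eq:close} must therefore contain the fixed point, and cannot have a
tangent line there. This is the familiar loss of smoothness at a focus
\cite{ACHM}.
\end{remark}

\section{Discussion}\label{sec:discussion}

We have derived the theorem of \cite{PSH} from inequality \eqref{eq:key} and the
degree of a circle map. Apart from elementary facts, the only inputs are the
smooth phase function and estimate \eqref{eq:decay}, which belong to the setting
in which the theorem is stated.

Three parts of the earlier arguments have disappeared. The first is the choice of
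coordinates. The displacement $R$ is given by a formula in any dimension, so we
need neither the linearization used in \cite{PSH} nor the product or bundle
charts in which cone conditions are usually checked \cite{BB,CZ,Yang}. In
particular, resonances between Floquet multipliers play no role. The second is
the verification of normal hyperbolicity, which is replaced by the compactness
argument for \eqref{eq:lower}. That inequality holds for all pairs of points of
$U$, near or far, so there is no passage from local to global graphs. The third
is the construction of the curve as a fixed point in a space of functions, which
lies behind the theorems quoted in \cite{PSH} and is still present in \cite{BB}.
Here the curve is the set $\bigcap_kF^k(U)$, and its invariance is automatic.

\end{document}
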